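\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cuplen}{cup}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\filt}{filt}
\newcommand{\Z}{\mathcal Z}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\bd}{\partial}

\begin{document}
\title[$LS$-category of moment-angle manifolds]{Level functions on simple polytopes and the $LS$-category of moment-angle manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30, 57S12; Secondary 55S30, 52B11}
\keywords{moment-angle manifold, Lusternik--Schnirelmann category, simple polytope, connected sum, Massey product}

\begin{abstract}
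We give a short proof of the theorem of Beben and Grbi\'c on the Lusternik--Schnirelmann category of moment-angle manifolds over connected sums of joins of spheres of dimension at most two. The lower bound is Poincar\'e duality. The upper bound comes from an integer-valued function on the dual polytope, which is added under products and altered only along the neck under connected sums. The argument removes the restrictions that the theorem places on factors and on gluing faces. We also correct two of its conditions, and show by examples that both corrections are needed.
\end{abstract}
\maketitle

\section{Introduction}

A subset of a space $X$ is \emph{contractible in $X$} when its inclusion is nullhomotopic. The \emph{Lusternik--Schnirelmann category} $\cat(X)$ is the least $k$ for which $k+1$ open sets of this kind cover $X$. It is bounded below by the cup length $\cuplen(X)$, the largest number of positive degree integral cohomology classes with non-zero product.

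We are concerned with the moment-angle complex $\zk=(D^2,S^1)^K$ of a triangulated sphere $K$. Beben and Grbi\'c~\cite{BG} computed $\cat(\zk)$ when $\dim K\leq 2$, when $K$ is a join of such spheres, and when $K$ is a suitable connected sum of such joins. Vylegzhanin~\cite{V} later computed it for all flag complexes, and Fan and Wang~\cite{FW} described the ring $H^*(\zk)$ for connected sums. The answer in~\cite{BG} is expressed through nested subspheres of $K$ and through Massey products. The latter may be taken in $H^*(\zk)$ or in the Tor-algebra of the Stanley--Reisner ring, since the Koszul algebra is a model for the integral cochains of $\zk$~\cite{F}.

\begin{definition}\label{DChain}
A \emph{spherical chain} of length $\ell$ in $K$ is a sequence $K=S_1\supsetneq\cdots\supsetneq S_\ell$ of non-empty full subcomplexes, each a triangulated sphere. We write $\ch(K)$ for the greatest length of such a chain.
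\end{definition}

\begin{definition}\label{DAnn}
The complex $K$ is \emph{$k$-annihilating} if
\begin{itemize}
\item[(1)] $\cuplen(\zk)\leq k$;
\item[(2)] a Massey product $\langle v_1,\ldots,v_s\rangle$ in $H^*(\zk)$ contains zero whenever each $v_i$ is a product of $m_i\geq1$ classes of positive degree and $m_i+m_j>k$ for all odd $i$ and even $j$.
\end{itemize}
\end{definition}

Let $\mathcal S$ be the smallest class of triangulated spheres that contains the boundaries of simplices and the flag polytopal spheres, and is closed under joins and connected sums.

\begin{theorem}\label{TMain}
The class $\mathcal S$ contains every triangulated sphere of dimension at most $2$, and hence every connected sum of joins of such spheres. If $K\in\mathcal S$ has dimension $d$, then
$$1\leq\ch(K)=\cuplen(\zk)=\cat(\zk)\leq d+1,$$
and the following are equivalent:
\begin{itemize}
\item[(a)] $\cat(\zk)\leq k$;
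\item[(b)] $K$ is $k$-annihilating;
\item[(c)] all products of $k+1$ positive degree classes in $H^*(\zk)$ are zero;
\item[(d)] $K$ has no spherical chain of length more than $k$.
\end{itemize}
\end{theorem}

This is the main theorem of~\cite{BG} (Theorems~1.4 and~4.2 there) for a larger class of spheres. Simplex boundaries may now occur in the summands, the gluing faces may meet, and the two operations may alternate freely.

Our wording departs from~\cite{BG} in two places, and in both the printed wording is false. First, \cite{BG} requires the dimension to drop by exactly one at each step of a chain. Example~\ref{EChain} refutes that version, and Proposition~\ref{PUnit} proves it for exactly those spheres of~\cite{BG} for which it is true. Second, \cite{BG} has ``for some odd $i$ and even $j$'' in Definition~\ref{DAnn}. The argument of Rudyak~\cite{R}, on which (b) rests, needs ``for all'', and Example~\ref{EMassey} shows that the theorem fails with ``for some''. The proof of Theorem~\ref{TMain} does not use these examples.

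The upper bound in~\cite{BG} combines splittings of homotopy pushouts, strong category, James' covers of products, and wedge decompositions for chordal graphs. We replace all of these by a single induction on the simple polytope dual to $K$. We cut the polytope into levels whose preimages in $\zk$ can be contracted without meeting the orbits over the vertices, so that the contractions survive when a vertex is cut off. The neck of a connected sum is the orbit space of a sphere, and any two proper pieces of it can be absorbed by the two lowest levels. For the lower bound, Poincar\'e duality replaces the Hochster formula and the Schoenflies theorem.

Several ideas are borrowed. Filtering by closed sets with contractible differences, removing the top faces of $K$, and covering the neck separately all occur in~\cite[Sections~2 and~3]{BG}. Dranishnikov~\cite{D} glued categorical partitions to prove $\cat(M\#N)\leq\max\{\cat M,\cat N\}$ for closed manifolds, and equality is proved in~\cite{DS}. Lemma~\ref{LSum} is in the same spirit, although $\Z_{K\#L}$ is not the connected sum of $\zk$ and $\Z_L$. None of these results is used below.

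\section{Preliminaries}

In a path-connected space $X$, a set that is partitioned into finitely many relatively open parts, each contractible in $X$, is itself contractible in $X$. We use this without further comment. The next two lemmas are known.

\begin{lemma}\label{LLevels}
Let $X$ be a closed manifold and $\lambda\colon X\to\{0,\ldots,r\}$ a function. If each set $\{\lambda\leq j\}$ is closed and each $\lambda^{-1}(j)$ is contractible in $X$, then $\cat(X)\leq r$.
\end{lemma}

\begin{proof}
The set $S=\lambda^{-1}(j)$ is closed in the open set $W=\{\lambda\geq j\}$. A contraction of $S$, the inclusion of $W$ and a constant map together define a map to $X$ from the closed subset $S\times[0,1]\cup W\times\{0,1\}$ of $W\times[0,1]$. As $X$ is an ANR, this map extends to a neighbourhood. That neighbourhood contains $U\times[0,1]$ for some open $U\supseteq S$, so $U$ is contractible in $X$.
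\end{proof}

\begin{lemma}[{Rudyak~\cite[Theorem~4.4]{R}; see also~\cite[Theorem~3.1]{G}}]\label{LRudyak}
If $\cat(\zk)\leq k$, then $K$ is $k$-annihilating.
\end{lemma}

\begin{proof}
A product of $p$ positive degree classes restricts to zero on any union of at most $p$ open sets contractible in $\zk$. This gives (1). For (2), let $p$ and $q$ be the least $m_i$ with $i$ odd and even respectively, so that $p+q\geq k+1$. Then $\zk=A\cup B$, where $A$ and $B$ are unions of at most $p$ and $q$ such open sets. Compute cohomology with the singular simplices lying in $A$ or in $B$. Represent the odd entries by cocycles vanishing on $A$ and the even entries by cocycles vanishing on $B$. Adjacent cocycles have product zero, so the rest of a defining system can be taken to be zero.
\end{proof}

\section{Moment-Angle Manifolds}

We use the following standard facts from~\cite[Sections~1.1, 4.1, 4.3 and~6.2]{BP}. If $K$ is a triangulated $d$-sphere with $m$ vertices, then $\zk$ is a closed simply connected manifold of dimension $m+d+1$. It retracts onto $\Z_L$ for every full subcomplex $L$.

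Suppose that $K$ is the nerve of the facets $F_1,\ldots,F_m$ of a simple $n$-polytope $P$, so that $n=d+1$. Then $\zk$ is homeomorphic to
$$\Z_P=(P\times T^m)/\!\sim,$$
where the $i$th coordinate circle is collapsed over $F_i$. The torus $T^m$ acts with orbit space $P$. We write $\Z(A)$ for the preimage of $A\subseteq P$. A map between subsets of $P$ that sends points of $F_i$ into $F_i$, for all $i$, lifts to their preimages. We have $\Z_{\Delta^n}=S^{2n+1}$ and $\Z_{P\times Q}=\Z_P\times\Z_Q$, and the product of polytopes is dual to the join of spheres.

The connected sum $K_1\#_\sigma K_2$ of two $d$-spheres, $d\geq1$, is obtained by gluing them along a $d$-face $\sigma$ and deleting $\sigma$. Dually, cut off the corresponding vertex of each polytope $P_i$ by a hyperplane, and glue the remaining parts $P_i'$ affinely along the two sections. The sections become one simplex $N$, the \emph{neck}, and the facets meeting $N$ merge in pairs. Whichever cuts are chosen, the faces of $P_1'\cup_NP_2'$ form a regular cell complex with the face poset of a simple polytope $P_1\#P_2$ dual to $K_1\#_\sigma K_2$. We may therefore identify the two by a face-preserving homeomorphism. In particular, every sphere in $\mathcal S$ is dual to a simple polytope.

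\subsection{Chains and lower bounds}

Dimensions strictly decrease along a spherical chain, so $1\leq\ch(K)\leq\dim K+1$.

\begin{proposition}\label{PLower}
Every triangulated sphere $K$ satisfies $\ch(K)\leq\cuplen(\zk)$.
\end{proposition}

\begin{proof}
We show by induction that a chain $K=S_1\supsetneq\cdots\supsetneq S_\ell$ yields a non-zero product of $\ell$ positive degree rational classes. Clearing denominators then gives an integral one. For $\ell=1$ take the top class. For $\ell>1$, pull back a non-zero product of length $\ell-1$ from the retract $\Z_{S_2}$. The result $x$ is non-zero and has degree at most $\dim\Z_{S_2}<\dim\zk$. By Poincar\'e duality, $xy\neq0$ for some $y$ of positive degree.
\end{proof}

\begin{lemma}\label{LChain}
Let $K$ and $L$ be triangulated spheres.
\begin{itemize}
\item[(i)] If $K$ is flag and polytopal, then $\ch(K)=\dim K+1$.
\item[(ii)] $\ch(K*L)\geq\ch(K)+\ch(L)$.
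\item[(iii)] $\ch(K\#_\sigma L)\geq\max\{2,\ch(K),\ch(L)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\dim K\geq1$, the link of a vertex is a full subcomplex, and is a flag polytopal sphere of one dimension less. Iterate.

(ii) Chains $(S_i)$ in $K$ and $(S_j')$ in $L$ give the chain
$$S_1*L\supsetneq\cdots\supsetneq S_\ell*L\supsetneq S_1'\supsetneq\cdots\supsetneq S'_{\ell'}.$$

(iii) The sphere $\bd\sigma$ is a proper full subcomplex of the sum. A proper full subsphere of $K$ or $L$ has dimension less than $\dim\sigma$. It therefore does not contain $\sigma$, and remains full in the sum.
\end{proof}

\subsection{Level functions and upper bounds}

Let $P$ be a simple $n$-polytope with vertex set $V$, and put $\Z_P^\circ=\Z(P\setminus V)$. This space is path-connected. The first assertion below is a case of~\cite[Corollary~3.3]{GT2}.

\begin{lemma}\label{LOrbit}
Every orbit is contractible in $\Z_P$. If $n\geq2$, every orbit in $\Z_P^\circ$ is contractible in $\Z_P^\circ$.
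\end{lemma}

\begin{proof}
In either case the space is path-connected, so all orbit maps $t\mapsto tz$ are homotopic. Each coordinate circle has a fixed point in the space, and the orbit map of that point ignores the coordinate. Hence an orbit map is unchanged up to homotopy when we set its coordinates equal to $1$ one at a time, so it is nullhomotopic. Each orbit is the homeomorphic image of a coordinate subtorus under an orbit map.
\end{proof}

\begin{definition}
A \emph{level function of height $r\geq1$} on $P$ is a function $\lambda\colon P\to\{0,\ldots,r\}$ such that
\begin{itemize}
\item[(L1)] each set $\{\lambda\leq j\}$ is closed;
\item[(L2)] $\lambda^{-1}(r)$ is dense, and each vertex is an isolated point of $\lambda^{-1}(0)$;
\item[(L3)] each $\Z(\lambda^{-1}(j)\setminus V)$ is contractible in $\Z_P$.
\end{itemize}
It is \emph{strong} if the sets in (L3) are contractible in $\Z_P^\circ$.
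\end{definition}

The orbits over the vertices are open and closed in $\Z(\lambda^{-1}(0))$. So Lemmas~\ref{LLevels} and~\ref{LOrbit} show that a level function of height $r$ gives
\begin{equation}\label{EUpper}
\cat(\Z_P)\leq r.
\end{equation}
The height can always be raised by relabelling the top value, and this preserves strong level functions.

\begin{lemma}\label{LBase}
\begin{itemize}
\item[(i)] Every simple $n$-polytope has a level function of height $n$, which is strong if $n\geq2$.
\item[(ii)] The simplex $\Delta^n$ has a level function of height $1$ and, if $n\geq2$, a strong one of height $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\lambda(x)$ be the dimension of the smallest face containing $x$. Each level is partitioned into open faces, and the preimage of an open face deformation retracts onto an orbit. Apply Lemma~\ref{LOrbit}.

(ii) Here $\Z_P^\circ$ consists of the points $(z_0,\ldots,z_n)\in S^{2n+1}$ with at least two non-zero coordinates. It is a proper subset of the sphere, so we may take $\lambda=0$ on $V$ and $\lambda=1$ elsewhere.

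For the strong function take $\lambda=0$ on $V$, $\lambda=1$ on the open edges at the $0$th vertex, and $\lambda=2$ elsewhere. Level $1$ is treated as in (i). Over level $2$, at least two of $z_1,\ldots,z_n$ are non-zero. In $\mathbb C^{n+1}$, move $z_0,z_1,\ldots,z_n$ linearly to $1$, in this order, and project radially to the sphere. At least two coordinates are non-zero at all times.
\end{proof}

\subsection{Products and connected sums}

\begin{lemma}\label{LProduct}
If $P$ and $Q$ have level functions $\lambda$ and $\mu$ of heights $r$ and $s$, then $\lambda(x)+\mu(y)$ is a strong level function of height $r+s$ on $P\times Q$.
\end{lemma}

\begin{proof}
Conditions (L1) and (L2) are immediate. By a \emph{piece} of $P$ or $Q$ we mean its vertex set, or a level with the vertices removed. Near a given point neither $\lambda$ nor $\mu$ can drop, so both are locally constant on each level of their sum. Each such level is therefore partitioned into relatively open products $A\times B$ of pieces.

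The product of the two vertex sets is the vertex set of $P\times Q$. For any other product we may assume that $A$ contains no vertex. First contract $\Z(B)$ in $\Z_Q$ to a point of $\Z_Q^\circ$, and then contract $\Z(A)$ in $\Z_P$. The first homotopy takes place in $\Z_P^\circ\times\Z_Q$ and the second in $\Z_P\times\Z_Q^\circ$. Both of these lie in $\Z_{P\times Q}^\circ$.
\end{proof}

\begin{lemma}\label{LSum}
Let $n,r\geq2$. If the simple $n$-polytopes $P_1$ and $P_2$ have strong level functions $\lambda_1$ and $\lambda_2$ of height $r$, then so does any connected sum $P=P_1\#P_2$.
\end{lemma}

\begin{proof}
Let $x_i$ be the vertex of $P_i$ at which the sum is taken. As $\lambda_i^{-1}(r)$ is open and dense, it contains interior points $p_i$ arbitrarily close to $x_i$. Cut off $x_i$ by the hyperplane whose section has barycentre $p_i$. (In affine coordinates $y_j$ in which $P_i$ is the positive orthant near $x_i$, this is $\sum_jy_j/y_j(p_i)=n$.) By (L2), the section misses $\lambda_i^{-1}(0)$ when $p_i$ is close enough to $x_i$.

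In $P=P_1'\cup_NP_2'$ the two barycentres are identified. So there is a non-empty open subset $B\subsetneq N$ on which $\lambda_1=\lambda_2=r$. Define
$$
\lambda=\begin{cases}
\lambda_i&\text{on }P_i'\setminus N,\\
1&\text{on }B,\\
0&\text{on }N\setminus B.
\end{cases}
$$
The set $\{\lambda\leq j\}$ is the union of the closed sets $\{\lambda_i\leq j\}\cap P_i'$ with $N\setminus B$ if $j=0$, and with $N$ if $j\geq1$. This gives (L1). No vertex of $P$ lies in $N$, so (L2) is inherited.

Split each level into its parts in $P_1'\setminus N$, $P_2'\setminus N$ and $N$. The first two parts are relatively open. So is the third: $N$ misses the closed sets $\lambda_i^{-1}(0)$, and $\lambda=r\geq2$ at all points off $N$ that are close to a given point of $B$. By Lemma~\ref{LOrbit}, it remains to remove the vertices from each part and deform its preimage within $\Z_P^\circ$ into a single orbit.

Over the neck we have $\Z(N)=S^{2n-1}\times T'$, where $T'$ is the torus of the facets that miss $N$. Both $B$ and $N\setminus B$ are proper subsets of $N$. The preimage of either is $Y\times T'$ with $Y$ a proper subset of the sphere, and we contract $Y$ in the sphere.

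Over $P_i'$, with the vertices of $P$ removed, the preimage is $Y_i\times T''$. Here $Y_i$ is the part of $\Z_{P_i}^\circ$ lying over $P_i'$, and $T''$ is the torus of the facets not coming from $P_i$. Projecting the removed corner onto $N$ along rays from $x_i$ preserves facets, so it lifts to a retraction $\Z_{P_i}^\circ\to Y_i$. The part in question has preimage $Y\times T''$, where $Y\subseteq Y_i$ is contractible in $\Z_{P_i}^\circ$ because $\lambda_i$ is strong. Composing with the retraction contracts $Y$ in $Y_i$.
\end{proof}

\section{Triangulated Spheres}

\subsection{Spheres of dimension at most two}

A \emph{missing face} of $K$ is a minimal set of vertices that is not a face. Its boundary is a full subsphere of $K$.

\begin{lemma}\label{LLow}
Every triangulated sphere $K$ of dimension $d\leq2$ lies in $\mathcal S$.
\end{lemma}

\begin{proof}
Such a sphere is polytopal, by Steinitz's theorem when $d=2$. Suppose that it is neither flag nor the boundary of a simplex. Then it has a missing face whose boundary has dimension at least $1$ and less than $d$. So $d=2$ and this face is a triangle. Its boundary cuts $K$ into two discs, each with an interior vertex. Thus $K$ is a connected sum of two $2$-spheres with fewer vertices, and we conclude by induction.
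\end{proof}

\subsection{Proof of Theorem~\ref{TMain}}

The first assertion is Lemma~\ref{LLow}. Let $K\in\mathcal S$ be dual to $P$. We claim that $P$ has a level function of height $\ch(K)$ and, if $\dim P\geq2$, a strong one of height $\max\{2,\ch(K)\}$.

We induct on the construction of $K$, raising heights where needed. For simplex boundaries the claim is Lemma~\ref{LBase}(ii). For flag spheres it follows from Lemmas~\ref{LBase}(i) and~\ref{LChain}(i). It passes to joins by Lemmas~\ref{LProduct} and~\ref{LChain}(ii), and to connected sums by Lemmas~\ref{LSum} and~\ref{LChain}(iii).

Now Proposition~\ref{PLower} and~\eqref{EUpper} give
$$\ch(K)\leq\cuplen(\zk)\leq\cat(\zk)\leq\ch(K)\leq d+1.$$
Hence (a), (c) and (d) are equivalent. Finally, (a) implies (b) by Lemma~\ref{LRudyak}, and (b) implies (c) by definition.\qed

\medskip
The heights in Lemmas~\ref{LProduct} and~\ref{LSum} also show that, on $\mathcal S$, the inequalities (ii) and (iii) of Lemma~\ref{LChain} are equalities.

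\section{Further Results: The Two Corrections}

\subsection{Spherical filtrations}

Following~\cite{BG}, call a spherical chain a \emph{spherical filtration} if the dimension drops by one at every step, and let $\filt(K)$ be the greatest length of one. By Theorem~\ref{TMain}, filtrations can replace chains in (d), for all $k$, exactly when $\filt(K)=\ch(K)$. The same holds if they must also end in the boundary of a simplex, as in~\cite[Theorem~4.2]{BG}. Indeed, a chain of length $\ch(K)$ always ends in this way, since otherwise a missing face would prolong it.

\begin{example}\label{EChain}
Let $K$ be the join of two copies of the $2$-sphere $\bd\Delta^2*S^0$. Then $\zk=(S^5\times S^3)^2$ has category $4$. The full subspheres of $K$ are the joins of some of the four factors $\bd\Delta^2,\bd\Delta^2,S^0,S^0$. Dropping $\bd\Delta^2$ lowers the dimension by two, so $\filt(K)=3$. The slip in~\cite{BG} is in Lemma~4.4, where the filtration displayed for a join has one term fewer than claimed.
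\end{example}

Call a sphere $L$ \emph{short} if $\ch(L)\leq\dim L$.

\begin{proposition}\label{PUnit}
Let $K$ be a connected sum of $s\geq1$ spheres $K_i$, each a join of spheres of dimension at most $2$. Then $\filt(K)=\ch(K)$ if and only if either $s\geq2$ and $\ch(K)=2$, or some $K_i$ with $\ch(K_i)=\ch(K)$ has at most one short factor.
\end{proposition}

\begin{proof}
Every factor $L$ has $\filt(L)=\ch(L)$. This is automatic if $\ch(L)$ is $1$ or $\dim L+1$, and otherwise $L$ is a $2$-sphere with $\ch(L)=2$ and a missing triangle. A longest chain in a factor that is not short ends in $S^0$. So if $K_i$ has at most one short factor and we place it last, Lemma~\ref{LChain}(ii) produces a filtration of length $\ch(K_i)$. The chains produced by Lemma~\ref{LChain}(iii) from filtrations are filtrations, as is $K\supsetneq\bd\sigma$. This proves sufficiency.

Conversely, a full subsphere of $K_i$ is a join of full subcomplexes of the factors. Each of these is a link in a sphere and has dimension at most $2$, so it is a sphere or empty. A step of a filtration lowers the dimension of exactly one of them by one, and a short factor can never become empty. With $e\geq2$ short factors there are at most $\ch(K_i)-e$ steps, so $\filt(K_i)<\ch(K_i)$.

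Finally, consider a filtration of length at least $3$ in a sum $K'\#_\sigma K''$. Its second term has positive dimension and is not the boundary of a simplex, so it does not contain $\bd\sigma$. Being full, it meets $\bd\sigma$ in a possibly empty simplex, which cannot disconnect it. It is therefore a full subcomplex of $K'$ or of $K''$. By induction $\filt(K)\leq\max\{2,\filt(K_1),\ldots,\filt(K_s)\}$, and necessity follows.
\end{proof}

\subsection{Massey products}

We end by showing that one pair $i,j$ is not enough in Definition~\ref{DAnn}.

\begin{example}\label{EMassey}
Baskakov~\cite{B} (see also~\cite[Section~4.9]{BP}) found a $2$-sphere $L$ with eight vertices such that the $11$-manifold $M=\Z_L$ has classes $a,b,c$ of degree $3$ for which $\langle a,b,c\rangle$ is defined and does not contain zero, even rationally. Put
$$X=M\times M\times(S^3)^{14}\times S^{100}\times S^{100}\times S^{244}\times S^{147}.$$
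Let $K$ be the join of two copies of $L$, seven squares and four $500$-gons. By Theorem~\ref{TMain}, $\cat(\zk)\leq\dim K+1=28$. A $500$-gon has $250$ disjoint points as a full subcomplex, and their moment-angle complex is homotopy equivalent to a wedge of spheres of all dimensions from $3$ to $251$~\cite{GT1}. So $X$ is a homotopy retract of $\zk$. It suffices to find a Massey product on $X$ that does not contain zero and has $m_1+m_2>28$.

Work in the model $C^*(M)\otimes C^*(M)\otimes E$, where $E$ is the cohomology of the product of spheres. Write $w\in E$ for the top class of $(S^3)^{14}$, and $p,q,f,g$ for the generators of the last four spheres, in order. Denote cocycles representing Baskakov's classes by $a,b,c$ on the first copy of $M$ and by $\alpha,\beta,\gamma$ on the second. Choose $x,y$ with $dx=\pm ab$ and $dy=\pm bc$, and let $\mu=\pm ay\pm xc$ be the resulting representative of $\langle a,b,c\rangle$. Set
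$$v_1=\alpha w,\qquad v_2=aw,\qquad v_3=bpq,\qquad v_4=c\beta f+\mu wpq+\gamma pg.$$
All three terms of $v_4$ have degree $250$, and $m_1=m_2=15$.

In any defining system $(x_{ij})$ for $\langle v_1,v_2,v_3,v_4\rangle$ we have $x_{23}=\pm xwpq+z$ and $x_{34}=\pm ypq\beta f+z'$ for some cocycles $z,z'$. The existence of $x_{24}$ means that
\begin{equation}\label{EExact}
\mu\beta wpqf\pm zv_4\pm v_2z'
\end{equation}
is exact. Take $x_{12}=0$, $z'=0$ and $z=\pm\beta f$ with the appropriate sign. Then~\eqref{EExact} equals $\pm\beta\gamma fpg$, and $v_1x_{23}=\pm\alpha\beta wf$. Both are exact, so the product is defined.

Now take any defining system, with rational coefficients. Let $\zeta$ be the coefficient of $f$ in $z$, restricted to the second copy of $M$; it is a cocycle of degree $3$. The coefficient of $wpqf$ in~\eqref{EExact} has a component in $H^8(M)\otimes H^3(M)$, which must vanish. This says that
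$$[\mu]\otimes[\beta\pm\zeta]\in(aH^5(M)+H^5(M)c)\otimes H^3(M).$$
Since $\langle a,b,c\rangle$ does not contain zero, $[\zeta]=\pm[\beta]$.

Restrict the first copy of $M$ to a point. Then $v_2$ and $v_3$ become zero, $v_4$ becomes $\gamma pg$, and $x_{12}$ and $x_{34}$ become cocycles. The cocycle $x_{12}$ is exact, because the remaining space has no cohomology in degree $89$. The value of the defining system thus becomes the class of $\pm\alpha wx_{24}\pm x_{13}\gamma pg$, where $dx_{13}=\pm\alpha wz$ and $dx_{24}=\pm z\gamma pg$. Up to sign, its coefficient of $wpfg$ is an element of $\langle\alpha,\zeta,\gamma\rangle$, and so is non-zero. Hence $\langle v_1,v_2,v_3,v_4\rangle$ does not contain zero.
\end{example}

\end{document}
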